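\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theo}{\bf Theorem}
\newtheorem{Lem}{\bf Lemma}
\newtheorem{Def}{\bf Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Multi-Server Private Information Retrieval with Side Information: The Exact Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study private information retrieval with side information. A user who holds $M$ out of $K$ messages retrieves one more message from $N$ replicated servers. No server may learn which message is requested, but the side information need not be hidden. The capacity for $N\ge2$ has been open since the problem was posed in 2017, and a converse claimed for it was later refuted. We show that for all $N\ge 2$, $K$ and $M$, the capacity is $(N-1)/(N-\Gamma^{-1})$, where $\Gamma=\sum_{j=0}^{\lceil\gamma\rceil-1}\binom{\gamma-1}{j}(N-1)^j$ and $\gamma=K/(M+1)$. Hence the best known scheme is optimal among all schemes, linear or not. Our contribution is the converse, which we describe using the notion of virtual users from demand private coded caching. We also determine the capacity with $T$ colluding servers whenever $M+1$ divides $K$.
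\end{abstract}

\section{Introduction}
Chor \emph{et al.} introduced private information retrieval (PIR) in \cite{Chor}, and Sun and Jafar found its capacity in \cite{SJ17}. In this problem, $N$ servers store the same $K$ messages. A user sends a query to each server and decodes one message from the answers, while no single server learns the index of that message. The minimum download per desired bit is $1+N^{-1}+\dots+N^{-(K-1)}$. The case of colluding servers was solved in \cite{SJ18}, and an optimal code with short messages was given in \cite{TSC}.

A user with a cache can download less. Caches holding a fraction of every message were studied in \cite{Tandon,WBU}. Kadhe \emph{et al.} \cite{Kadhe} considered a user who holds $M$ whole messages whose indices are unknown to the servers. If these indices must be hidden together with the demand, the capacity is known for any number of servers \cite{CWJ}. This paper concerns the other problem of \cite{Kadhe}, in which only the demand must be hidden. We call it \emph{PIR with side information} (PIR-SI).

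For one server, the optimal download cost of PIR-SI is $\lceil K/(M+1)\rceil$ \cite{Kadhe}. For several servers, the same paper adds up groups of $M+1$ messages and applies the scheme of \cite{SJ17} to the sums. We refer to this as \emph{the super-message scheme}. Li and Gastpar \cite{LG} claimed that it is optimal. Wang \emph{et al.} \cite{WHST} then found a randomized scheme that does better when $M+1$ does not divide $K$, which refuted that converse. To our knowledge, no matching converse has been established since. Table~\ref{tab:known} summarizes these results.

\begin{table}[h]
\centering
\caption{Results on the Download Cost, with $g=\lceil K/(M+1)\rceil$, $\rho=T/N$ and $\Gamma$ as in \eqref{eq:Gamma}}
\label{tab:known}
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Download Cost & Status & Condition\\ \hline
\cite{SJ17} & $\sum_{j<K}N^{-j}$ & optimal & $M=0$\\ \hline
\cite{CWJ} & $\sum_{j<K-M}N^{-j}$ & optimal & side information also hidden\\ \hline
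\cite{Kadhe} & $g$ & optimal & $N=1$\\ \hline
\cite{Kadhe} & $\sum_{j<g}N^{-j}$ & achievable & $N\ge2$\\ \hline
\cite{WHST} & $(N-\Gamma^{-1})/(N-1)$ & achievable & $N\ge2$\\ \hline
This paper & $(N-\Gamma^{-1})/(N-1)$ & optimal & $N\ge2$, all $K$ and $M$\\ \hline
This paper & $\sum_{j<g}\rho^{j}$ & optimal & $T$ colluding servers, $(M+1)\mid K$\\ \hline
\end{tabular}
\end{table}

The usual PIR converse conditions on the decoded message, changes the demand, and repeats. With side information, it must also condition on the messages that the user holds. Their indices may be correlated with the queries, so privacy no longer permits the change of demand.

We describe our approach to this difficulty in the language of demand private coded caching, as treated by Lu \emph{et al.} \cite{Lu}. Two ideas from that paper have analogues in our proof. The first, which goes back to \cite{Gurj,WanCaire}, is that a private signal serves \emph{virtual users} with every possible demand. In \cite{Lu}, the resulting equalities between entropy terms are chained by recursion. The second, which \cite{Lu} credits to Aravind \emph{et al.} and applies to both schemes and converse bounds, is to exchange cache contents and delivery signals. We regard the answer of one server as a delivery signal for $K$ virtual users, and the other $N-1$ answers as part of a virtual user's cache. Each step of our recursion exchanges these two roles.

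\subsection{Main Contributions}
$\bullet$ We prove a converse for PIR-SI that holds for all $N\ge2$, $K$ and $M$, and for arbitrary schemes. It has two new ingredients.
\begin{enumerate}
\item We condition on a random set of messages drawn independently of the queries, and use a virtual user only when this set happens to contain its side information.
\item We keep the demands of earlier virtual users as a random sequence with bounded conditional probabilities, and show that these bounds survive the exchange of servers. This makes the converse tight when $M+1$ does not divide $K$.
\end{enumerate}

$\bullet$ The converse meets the rate of \cite{WHST}, which determines the capacity for all parameters.

$\bullet$ For $T$ colluding servers, we determine the capacity when $M+1$ divides $K$, and bound it from both sides otherwise.

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem and Section~\ref{sec:main} states the results. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:con}. Section~\ref{sec:end} concludes. The appendices contain one technical lemma and the proof for colluding servers.

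\subsection{Notations}
We write $[a:b]=\{a,\dots,b\}$, $[a]=[0:a-1]$ and $W_{\U}=(W_i)_{i\in\U}$. The indicator of an event is $\one\{\cdot\}$, and $\oplus$ is bit-wise XOR. For real $a$, $\binom{a}{j}=a(a-1)\cdots(a-j+1)/j!$. For a sequence $t=(t_1,\dots,t_k)$, $t_{1:j}$ is its prefix of length $j$. In set operations, a sequence stands for the set of its entries. For $\tau\in[0,1]$, $\U_\tau$ is a random subset of $[K]$ that contains each index independently with probability $\tau$ and is independent of all other random variables. Throughout, $m=M+1$, $\gamma=K/m$, $g=\lceil\gamma\rceil$, $K_j=K-jm$, and
\begin{align}\label{eq:Gamma}
\Gamma=\sum_{j=0}^{g-1}\binom{\gamma-1}{j}(N-1)^j .
\end{align}
Note that $K_j\ge1$ for $j\in[g]$, and that every term in \eqref{eq:Gamma} is positive.

\section{System Model}\label{sec:model}
In the $(N,K,M)$ PIR-SI problem, where $N\ge2$ and $0\le M\le K-1$, each of $N$ servers stores the messages $W_{[K]}$. The messages are independent and uniform on $\{0,1\}^L$. The demand $\theta$ is uniform on $[K]$. Given $\theta$, the set $\cS$ is a uniform $M$-subset of $[K]\setminus\{\theta\}$, and the user knows $W_{\cS}$. Retrieval has two phases.

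\subsubsection{Query Phase}
From $(\theta,\cS)$ and private randomness, the user generates queries $Q_{[N]}$ with countable alphabets, and sends $Q_n$ to server $n$. As is usual in PIR, the queries do not depend on the contents of the messages. Writing $\Omega=(\theta,\cS,Q_{[N]})$, we thus have
\begin{align}\label{eq:indep}
I(\Omega;W_{[K]})=0 .
\end{align}

\subsubsection{Answer Phase}
Server $n$ returns $A_n=a_n(Q_n,W_{[K]})$, where $a_n$ is an arbitrary function.

\emph{Correctness:} The scheme has error $\epsilon$ if
\begin{align}\label{eq:correct}
H(W_\theta\mid A_{[N]},W_{\cS},\Omega)\le\epsilon L .
\end{align}

\emph{Privacy:} We require $I(\theta;Q_n,A_n,W_{[K]})=0$ for every $n$. By \eqref{eq:indep}, this is equivalent to
\begin{align}\label{eq:privacy}
I(\theta;Q_n)=0,\qquad\forall n\in[N].
\end{align}

The download cost of a scheme is $D=\frac1L\sum_{n\in[N]}H(A_n\mid Q_n)$. A value $D_0$ is achievable if, for every $\epsilon>0$, some private scheme has error $\epsilon$ and cost at most $D_0+\epsilon$. Let $D^*$ be the infimum of the achievable values. The capacity is $C=1/D^*$.

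\begin{remark}
The download is also commonly measured by $\sum_nH(A_n)$, or by the expected total length of answers whose lengths are determined by the queries. Both are at least $DL$, so our converse applies to them. In the schemes below they differ from $DL$ by at most a quantity independent of $L$. All three definitions therefore give the same results.
\end{remark}

\begin{remark}
With $T$ colluding servers, $1\le T<N$, constraint \eqref{eq:privacy} is replaced by
\begin{align}\label{eq:privacyT}
I(\theta;Q_{\cT})=0,\qquad\forall\,\cT\subseteq[N],\ |\cT|=T .
\end{align}
We denote the optimal download cost under \eqref{eq:privacyT} by $D_T^*$.
\end{remark}

\section{Main Results}\label{sec:main}

\subsection{The Achievable Scheme}
The following result is due to Wang \emph{et al.} \cite{WHST}. We claim no novelty for it, and include a proof to keep the paper self-contained.

\begin{Theo}\label{th:ach}
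For the $(N,K,M)$ PIR-SI problem, there is a private zero-error scheme with $D=(N-\Gamma^{-1})/(N-1)$.
\end{Theo}

\emph{Sketch of Proof:} One server returns a sum of sub-packets from a random set of messages. The others return the same sum plus sub-packets of the demand and of the side information. With probability $\Gamma^{-1}$ the first sum is empty. See Section~\ref{sec:ach}. \hfill$\blacksquare$

\subsection{A New Converse Bound}
\begin{Theo}\label{th:con}
For the $(N,K,M)$ PIR-SI problem, every private scheme with error $\epsilon$ satisfies
\begin{align*}
D\ge\frac{N-\Gamma^{-1}}{N-1}-g(NK)^{g-1}\epsilon .
\end{align*}
\end{Theo}

\emph{Sketch of Proof:} We reveal the messages in a random order and follow the entropy of one answer. When message $i$ is revealed after the side information of the virtual user with demand $i$, the drop in entropy is bounded below in terms of the other servers' answers. We then apply the same argument to those answers, with message $i$ withheld. The $j$-th level of this recursion contributes the $j$-th term of $\Gamma$. See Section~\ref{sec:con}. \hfill$\blacksquare$

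\begin{remark}
The proof does not use the uniformity of $\cS$. It needs only $|\cS|=M$ and $\theta\notin\cS$. Thus the bound holds even if the user may choose $\cS$ after learning its demand. It also holds if the user knows only a function of $W_{\cS}$.
\end{remark}

\subsection{Optimal Results for General $N$, $K$ and $M$}
\begin{Theo}\label{th:cap}
For all $N\ge2$ and $0\le M\le K-1$, the capacity of PIR-SI is
\begin{align*}
C=\frac{N-1}{N-\Gamma^{-1}} .
\end{align*}
The super-message scheme achieves it if and only if $M+1$ divides $K$.
\end{Theo}
\begin{IEEEproof}
The formula follows from Theorem~\ref{th:ach} and from Theorem~\ref{th:con} with $\epsilon\to0$. The super-message scheme has cost $\sum_{j<g}N^{-j}=(N-N^{1-g})/(N-1)$. If $\gamma=g$, the binomial theorem gives $\Gamma=N^{g-1}$. Otherwise $g\ge2$ and $\binom{\gamma-1}{j}<\binom{g-1}{j}$ for $j\in[1:g-1]$, so $\Gamma<N^{g-1}$.
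\end{IEEEproof}

\begin{remark}[Relations to known optimality results]
For $M=0$, Theorem~\ref{th:cap} reduces to the result of \cite{SJ17}. It shows that the formula claimed in \cite{LG} is correct exactly when $M+1$ divides $K$. The capacity depends on $K$ and $M$ only through the ratio $K/(M+1)$. For $N=1$ this ratio is rounded up \cite{Kadhe}, whereas for $N\ge2$ its fractional part matters.
\end{remark}

\subsection{Numerical Evaluations}
Table~\ref{tab:num} compares the capacity with the rate of the super-message scheme, and with the capacity when the side information must also be hidden.

\begin{table}[h]
\centering
\caption{Rates for $N=2$ and $M=1$}
\label{tab:num}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$K$ & 3 & 4 & 5 & 6 & 7\\ \hline
Side information also hidden \cite{CWJ} & $2/3$ & $4/7$ & $8/15$ & $16/31$ & $32/63$\\ \hline
Super-message scheme \cite{Kadhe} & $2/3$ & $2/3$ & $4/7$ & $4/7$ & $8/15$\\ \hline
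Capacity (Theorem~\ref{th:cap}) & $3/4$ & $2/3$ & $23/38$ & $4/7$ & $91/166$\\ \hline
\end{tabular}
\end{table}

\subsection{Converse and Optimal Results for Colluding Servers}
\begin{Theo}\label{th:col}
For $1\le T<N$ and $\rho=T/N$,
\begin{align*}
\frac{1-\rho^{\gamma}}{1-\rho}\le D_T^*\le\frac{1-\rho^{g}}{1-\rho}.
\end{align*}
In particular, if $M+1$ divides $K$, the capacity is $(1+\rho+\dots+\rho^{\gamma-1})^{-1}$.
\end{Theo}

\emph{Sketch of Proof:} The upper bound combines super-messages with the scheme of \cite{SJ18}. The lower bound follows from a differential inequality for the entropy of the answers given $W_{\U_\tau}$. See Appendix~\ref{app:col}. \hfill$\blacksquare$

\section{Proof of the Achievable Scheme}\label{sec:ach}
We begin with the smallest case in which the super-message scheme is not optimal.

\subsubsection*{Example 1}
Let $(N,K,M)=(2,3,1)$, $\theta=0$ and $\cS=\{1\}$. With probability $2/3$, the user requests nothing from one server and $W_0\oplus W_1$ from the other. With probability $1/3$, it requests $W_1\oplus W_2$ and $W_0\oplus W_1\oplus W_2$. The two requests are assigned to the servers at random. After averaging over $\cS$, a server sees the empty request with probability $1/3$ and each of the four sums of two or three messages with probability $1/6$, whatever the demand. The cost is $4/3$. \hfill$\square$

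For general parameters, let $N-1$ divide $L$, and split $W_i$ into equal sub-packets $W_{i,1},\dots,W_{i,N-1}$. As in \cite{TSC}, a query is a vector in $[N]^K$, and its support is the set of its nonzero positions.

\emph{Query Phase.} The user draws $J\in[g]$ with probabilities
\begin{align*}
p_j=\Gamma^{-1}\binom{\gamma-1}{j}(N-1)^j ,
\end{align*}
and then draws a set $\cR\subseteq[K]\setminus\{\theta\}$ of size $Jm$. If $Jm\le K-m$, then $\cR$ is a uniform subset of $[K]\setminus(\cS\cup\{\theta\})$ of that size. Otherwise $\cR$ consists of all of $[K]\setminus(\cS\cup\{\theta\})$ and a uniform subset of $\cS$ of size $Jm-(K-m)$. This is possible because $Jm\le K-1$. In both cases,
\begin{align*}
|\cR\cup\cS\cup\{\theta\}|=\min\{(J+1)m,K\}.
\end{align*}
The user also draws independent uniform indices $u_i\in[1:N-1]$ for $i\ne\theta$, and a uniform permutation $\sigma$ of $[N]$. If $\sigma(n)=0$, then $Q_n$ has entry $u_i$ at each $i\in\cR$. If $\sigma(n)\ne0$, then $Q_n$ has entry $u_i$ at each $i\in\cR\cup\cS$ and entry $\sigma(n)$ at $\theta$. All other entries are zero.

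\emph{Answer Phase.} Given a query $q$, a server returns $\bigoplus_{i:q_i\ne0}W_{i,q_i}$, and returns nothing if $q$ is zero. Exactly one query is zero when $J=0$, and none is zero otherwise. Hence $D=(N-p_0)/(N-1)$, where $p_0=\Gamma^{-1}$.

\emph{Proof of Correctness.} Let $\sigma(n_0)=0$, and read an empty answer as zero. For $n\ne n_0$,
\begin{align*}
A_n\oplus A_{n_0}=W_{\theta,\sigma(n)}\oplus\bigoplus_{i\in\cS\setminus\cR}W_{i,u_i}.
\end{align*}
The user knows the last sum, so it recovers all $N-1$ sub-packets of $W_\theta$.

\emph{Proof of Privacy.} Fix $n$ and condition on $\theta=i$. Given the support of $Q_n$, its nonzero entries are independent and uniform. It therefore suffices to show that the law of the support does not depend on $i$.

The support is empty with probability $p_0/N$, and equals $[K]$ with probability $(N-1)p_{g-1}/N$. Otherwise it has size $jm$ for some $j\in[1:g-1]$. Since $\cS$ is uniform, the construction is invariant under permutations of $[K]\setminus\{i\}$. A given set of size $jm$ thus has probability
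\begin{align*}
\frac{p_j}{N\binom{K-1}{jm}}\ \text{ if it avoids $i$},\qquad
\frac{(N-1)p_{j-1}}{N\binom{K-1}{jm-1}}\ \text{ if it contains $i$}.
\end{align*}
These two values agree, because
\begin{align*}
\frac{p_j}{(N-1)p_{j-1}}=\frac{\gamma-j}{j}=\frac{K-jm}{jm}=\binom{K-1}{jm}\Big/\binom{K-1}{jm-1}.
\end{align*}
This proves \eqref{eq:privacy}, and hence Theorem~\ref{th:ach}.

\section{Proof of Theorem \ref{th:con}}\label{sec:con}
Fix a private scheme with error $\epsilon$. For a server $n$, a query value $q$ and a set $\U\subseteq[K]$, define
\begin{align*}
\psi_{n,q}(\U)=\frac1{N-1}-\frac1L H\big(a_n(q,W_{[K]})\mid W_{\U}\big).
\end{align*}
This function is nondecreasing in $\U$, is bounded uniformly in $q$, and satisfies $\psi_{n,q}([K])=1/(N-1)$. It may be negative. Our task is to bound from above the quantity
\begin{align}\label{eq:Delta}
\Delta=\sum_{n\in[N]}\E\big[\psi_{n,Q_n}(\emptyset)\big]=\frac N{N-1}-D .
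\end{align}
For a value $\omega$ of $\Omega$, let $\eta(\omega)=\frac1LH(W_\theta\mid A_{[N]},W_{\cS},\Omega=\omega)$. Then $\eta\ge0$, and $\E[\eta(\Omega)]\le\epsilon$ by \eqref{eq:correct}.

The first lemma is the basic step of the converse in \cite{SJ17}, stated for each realization of the queries. Its left side concerns the server that plays the delivery role, and its right side concerns the other servers.

\begin{Lem}\label{lem:step}
Let $\omega=(i,s,q_{[N]})$ have positive probability, and let $s\subseteq\U\subseteq[K]\setminus\{i\}$. Then, for every $n\in[N]$,
\begin{align*}
\psi_{n,q_n}(\U\cup\{i\})-\psi_{n,q_n}(\U)\ge\sum_{n'\ne n}\psi_{n',q_{n'}}(\U)-\eta(\omega).
\end{align*}
\end{Lem}
\begin{IEEEproof}
Condition on $\Omega=\omega$. By \eqref{eq:indep}, the messages remain independent and uniform. We have
\begin{align*}
\sum_{n'\in[N]}H(A_{n'}\mid W_{\U})&\ge H(A_{[N]}\mid W_{\U})\\
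&=I(A_{[N]};W_i\mid W_{\U})+H(A_{[N]}\mid W_{\U\cup\{i\}})\\
&\ge L-L\eta(\omega)+H(A_n\mid W_{\U\cup\{i\}}),
\end{align*}
where the last step uses $i\notin\U$ and $s\subseteq\U$. Dividing by $L$ and rearranging gives the claim.
\end{IEEEproof}

\subsubsection*{Example 2}
We prove $D\ge4/3$ for $(N,K,M)=(2,3,1)$ and $\epsilon=0$. Write $\psi_n$ for $\psi_{n,Q_n}$, and let $n'$ be the server other than $n$. Withhold a uniform message $\Theta$, and reveal the other two in a uniform order $(j,i)$. Dropping the nonnegative increment due to $j$ gives
\begin{align*}
\E[\psi_n([3]\setminus\{\Theta\})]\ge\E[\psi_n(\emptyset)]+\frac16\sum_{i}\E\Big[\sum_{j\ne i}\big(\psi_n(\{j,i\})-\psi_n(\{j\})\big)\Big].
\end{align*}
By \eqref{eq:privacy}, the $i$-th expectation may be computed under $\theta=i$, that is, for the virtual user with demand $i$. Keep only the term with $\{j\}=\cS$. By Lemma~\ref{lem:step}, it is at least $\psi_{n'}(\cS)\ge\psi_{n'}(\emptyset)$. Using \eqref{eq:privacy} for server $n'$ and summing over $n$, we get
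\begin{align*}
\sum_n\E[\psi_n([3]\setminus\{\Theta\})]\ge\Delta+\tfrac12\Delta .
\end{align*}
Lemma~\ref{lem:step} with $\U=[3]\setminus\{\theta\}$, together with \eqref{eq:privacy}, bounds the left side by $1$. Thus $\Delta\le2/3$ and $D\ge4/3$. \hfill$\square$

\subsection{The Withheld Messages}
For larger $K$, we must go on to expand $\psi_{n'}$ in the same way, with one more message withheld. A virtual user is useful only if its demand and side information avoid the withheld messages. Conditioning on this event biases those messages in a way that depends on the queries. The next definition describes the bias that can arise. It is a form of the block sources of Chor and Goldreich \cite{CG}.

\begin{Def}\label{def:spread}
For $k\in[1:g]$, let $\cP_k$ be the set of probability laws $\mu$ on $[K]^k$ such that
\begin{align}\label{eq:spread}
\mu(t_{1:j})\le\frac{\mu(t_{1:j-1})}{K_{j-1}},\qquad\forall t\in[K]^k,\ j\in[1:k].
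\end{align}
Here $\mu(t_{1:j})$ is the probability of a prefix, and the empty prefix has probability one.
\end{Def}

The set $\cP_k$ is a polytope that contains the uniform law, and $\cP_1$ contains only the uniform law. Since $\psi$ can be negative, a lower bound on the probability of avoiding a set would not be enough for us. The following lemma thins this event so that its weight is a fixed constant.

\begin{Lem}\label{lem:thin}
Let $k\in[1:g-1]$, $\mu\in\cP_k$, and $\cB\subseteq[K]$ with $|\cB|=m$. There are a function $\alpha:[K]^k\to[0,1]$ and a probability law $\nu$ on $[K]^k$ such that, for all $t\in[K]^k$:
\begin{enumerate}
\item $\alpha(t)=0$ if some entry of $t$ lies in $\cB$;
\item $\mu(t)\alpha(t)=(K_k/K)\,\nu(t)$;
\item $\nu(t_{1:j})\le\nu(t_{1:j-1})/K_j$ for all $j\in[1:k]$.
\end{enumerate}
\end{Lem}
\begin{IEEEproof}
See Appendix~\ref{app:thin}.
\end{IEEEproof}

\subsection{The Recursion}
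For $k\in[1:g]$ and $\tau\in[0,1]$, define
\begin{align*}
v_{n,q,k}(\tau)&=\min_{\mu\in\cP_k}\E_{\Theta\sim\mu}\big[\psi_{n,q}(\U_\tau\setminus\Theta)\big],\\
V_k(\tau)&=\sum_{n\in[N]}\E\big[v_{n,Q_n,k}(\tau)\big].
\end{align*}
The minimizing law may depend on the query. Each $v_{n,q,k}$ is a minimum of finitely many polynomials in $\tau$, and these functions are uniformly bounded. Hence $V_k$ is continuous. Monotonicity of $\psi$ gives
\begin{align}\label{eq:base}
V_k(\tau)\ge\Delta .
\end{align}

We use the Margulis--Russo formula \cite{Russo}: for any real function $\phi$ on the subsets of $[K]$,
\begin{align}\label{eq:russo}
\frac{d}{du}\E[\phi(\U_u)]=\sum_{i\in[K]}\E\big[\phi(\U_u\cup\{i\})-\phi(\U_u\setminus\{i\})\big].
\end{align}
It follows by differentiating $\E[\phi]$, which is multilinear in the $K$ inclusion probabilities.

\begin{Lem}\label{lem:rec}
For $k\in[1:g-1]$ and $\tau\in[0,1]$,
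\begin{align*}
V_k(\tau)\ge\Delta+(N-1)K_k\int_0^\tau u^MV_{k+1}(u)\,du-NK\epsilon .
\end{align*}
\end{Lem}
\begin{IEEEproof}
Fix $\tau$ and a server $n$, and write $\psi_{n'}$ for $\psi_{n',Q_{n'}}$. For each $q$, choose a law $\mu_q\in\cP_k$ that attains $v_{n,q,k}(\tau)$. Given $\Omega$, let $\Theta$ have law $\mu_{Q_n}$. Define
\begin{align*}
h(u)=\E[\psi_n(\U_u\setminus\Theta)],
\end{align*}
so that $h(0)=\E[\psi_n(\emptyset)]$ and $h(\tau)=\E[v_{n,Q_n,k}(\tau)]$.

By \eqref{eq:privacy}, the pair $(Q_n,\Theta)$ is independent of $\theta$. The $i$-th term of \eqref{eq:russo} may therefore be evaluated under $\theta=i$. As $\theta$ is uniform, this yields
\begin{align}\label{eq:hprime}
h'(u)=K\,\E[\delta],\quad\text{where}\quad
\delta=\psi_n\big((\U_u\cup\{\theta\})\setminus\Theta\big)-\psi_n\big(\U_u\setminus(\{\theta\}\cup\Theta)\big)\ge0 .
\end{align}

For each value of $\Omega$, apply Lemma~\ref{lem:thin} with $\mu=\mu_{Q_n}$ and $\cB=\cS\cup\{\theta\}$, obtaining $\alpha_\Omega$ and $\nu_\Omega$. Write $\alpha=\alpha_\Omega(\Theta)$. Given $\Omega$, let $\Theta'$ have law $\nu_\Omega$. Then
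\begin{align}
\E[\delta]&\overset{(a)}{\ge}\E\big[\alpha\,\one\{\cS\subseteq\U_u\}\,\delta\big]\nonumber\\
&\overset{(b)}{\ge}\sum_{n'\ne n}\E\big[\alpha\,\one\{\cS\subseteq\U_u\}\,\psi_{n'}\big(\U_u\setminus(\{\theta\}\cup\Theta)\big)\big]-\epsilon\nonumber\\
&\overset{(c)}{=}u^M\sum_{n'\ne n}\E\big[\alpha\,\psi_{n'}\big((\U_u\cup\cS)\setminus(\{\theta\}\cup\Theta)\big)\big]-\epsilon\nonumber\\
&\overset{(d)}{\ge}u^M\sum_{n'\ne n}\E\big[\alpha\,\psi_{n'}\big(\U_u\setminus(\{\theta\}\cup\Theta)\big)\big]-\epsilon\nonumber\\
&\overset{(e)}{=}\frac{K_k}{K}u^M\sum_{n'\ne n}\E\big[\psi_{n'}\big(\U_u\setminus(\{\theta\}\cup\Theta')\big)\big]-\epsilon .\label{eq:chain}
\end{align}
Step $(a)$ holds because $\delta\ge0$ and $0\le\alpha\le1$. For $(b)$, suppose that $\alpha>0$ and $\cS\subseteq\U_u$. Then $\Theta$ avoids $\cS\cup\{\theta\}$. The set $\U=\U_u\setminus(\{\theta\}\cup\Theta)$ thus contains $\cS$ but not $\theta$, and $\delta=\psi_n(\U\cup\{\theta\})-\psi_n(\U)$. Lemma~\ref{lem:step} applies, and its error term contributes at most $\E[\eta]\le\epsilon$. Step $(c)$ holds because $\U_u$ is independent of $(\Omega,\Theta)$, contains a given $M$-set with probability $u^M$, and on that event is distributed as its union with that set. Step $(d)$ uses the monotonicity of $\psi_{n'}$ and $\alpha\ge0$. Step $(e)$ is part 2 of Lemma~\ref{lem:thin}.

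We now exchange the roles of servers $n$ and $n'$. Fix a value $q'$ of $Q_{n'}$ with positive probability, and let $\lambda$ be the law of the sequence $(\theta,\Theta')$ given $Q_{n'}=q'$. By \eqref{eq:privacy} for server $n'$, its first entry is uniform, and
\begin{align*}
\lambda(i,t_{1:j})=\frac1K\,\E\big[\nu_\Omega(t_{1:j})\mid Q_{n'}=q',\theta=i\big].
\end{align*}
Averaging part 3 of Lemma~\ref{lem:thin} gives $\lambda(i,t_{1:j})\le\lambda(i,t_{1:j-1})/K_j$ for $j\in[1:k]$. These are the constraints \eqref{eq:spread} at positions $2,\dots,k+1$, and the constraint at position $1$ holds by uniformity. Hence $\lambda\in\cP_{k+1}$, and
\begin{align}\label{eq:swap}
\E\big[\psi_{n'}\big(\U_u\setminus(\{\theta\}\cup\Theta')\big)\big]\ge\E\big[v_{n',Q_{n'},k+1}(u)\big].
\end{align}
Combining \eqref{eq:hprime}, \eqref{eq:chain} and \eqref{eq:swap}, we obtain
\begin{align*}
h'(u)\ge K_ku^M\sum_{n'\ne n}\E\big[v_{n',Q_{n'},k+1}(u)\big]-K\epsilon .
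\end{align*}
Integrating over $[0,\tau]$ and summing over $n$ proves the lemma, since each $n'$ is counted $N-1$ times.
\end{IEEEproof}

\subsection{Solving the Recursion}
Let $e_k=(g-k)(NK)^{g-k}\epsilon$. We claim that, for $k\in[1:g]$ and $\tau\in[0,1]$,
\begin{align}\label{eq:solve}
V_k(\tau)\ge\Delta\sum_{j=0}^{g-k}\binom{\gamma-k}{j}\big((N-1)\tau^m\big)^j-e_k .
\end{align}
For $k=g$, this is \eqref{eq:base}. For $k<g$, substitute the claim for $k+1$ into Lemma~\ref{lem:rec}. This is valid for either sign of $\Delta$, because $K_k=m(\gamma-k)>0$. The $j$-th term gives
\begin{align*}
(N-1)K_k\binom{\gamma-k-1}{j}\int_0^\tau u^{m-1}\big((N-1)u^m\big)^j\,du
=\binom{\gamma-k}{j+1}\big((N-1)\tau^m\big)^{j+1},
\end{align*}
and the error is at most $NKe_{k+1}+NK\epsilon\le e_k$. Thus \eqref{eq:solve} holds by downward induction. In particular, $V_1(1)\ge\Gamma\Delta-e_1$.

Finally, apply Lemma~\ref{lem:step} with $\U=[K]\setminus\{\theta\}$ and any $n$, and take expectations. Since $\psi_{n,q}([K])=1/(N-1)$,
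\begin{align*}
\frac1{N-1}\ge\sum_{n'\in[N]}\E\big[\psi_{n',Q_{n'}}([K]\setminus\{\theta\})\big]-\epsilon
\overset{(a)}{=}V_1(1)-\epsilon\ge\Gamma\Delta-e_1-\epsilon ,
\end{align*}
where $(a)$ holds because $\theta$ is uniform given $Q_{n'}$. As $\Gamma\ge1$ and $e_1+\epsilon\le g(NK)^{g-1}\epsilon$, we conclude that
\begin{align*}
\Delta\le\frac{1}{(N-1)\Gamma}+g(NK)^{g-1}\epsilon .
\end{align*}
Together with \eqref{eq:Delta}, this proves Theorem~\ref{th:con}.

\section{Conclusions}\label{sec:end}
We have determined the capacity of multi-server PIR with side information for all parameters, by proving a converse that matches the scheme of \cite{WHST}. With $T$ colluding servers, we have determined the capacity when $M+1$ divides $K$. For $T\ge2$ and other values of $K$, the two bounds in Theorem~\ref{th:col} do not meet, and that case remains open.

\appendices
\section{Proof of Lemma \ref{lem:thin}}\label{app:thin}
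Write $\mu(t)=\prod_{j=1}^k\mu(t_j\mid t_{1:j-1})$, taking the conditional law to be uniform after a prefix of probability zero. By \eqref{eq:spread}, the $j$-th factor is at most $1/K_{j-1}$. Therefore
\begin{align*}
b_j(t_{1:j-1}):=\sum_{i\notin\cB}\mu(i\mid t_{1:j-1})\ge1-\frac m{K_{j-1}}=\frac{K_j}{K_{j-1}}>0 ,
\end{align*}
where positivity holds because $j\le g-1$. Define
\begin{align*}
\alpha(t)=\prod_{j=1}^k\frac{K_j}{K_{j-1}}\cdot\frac{\one\{t_j\notin\cB\}}{b_j(t_{1:j-1})},\qquad
\nu(t)=\prod_{j=1}^k\frac{\mu(t_j\mid t_{1:j-1})\,\one\{t_j\notin\cB\}}{b_j(t_{1:j-1})}.
\end{align*}
Each factor of $\alpha$ lies in $[0,1]$, and part 1 is immediate. The $j$-th factor of $\nu$ is a conditional law of $t_j$, so $\nu$ is a probability law. That factor is at most $(1/K_{j-1})(K_{j-1}/K_j)=1/K_j$, which gives part 3. Part 2 follows from $\prod_{j=1}^kK_j/K_{j-1}=K_k/K$.

\section{Proof of Theorem \ref{th:col}}\label{app:col}
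\subsection{Achievability}
We use the following result of \cite{SJ18}. For $g$ messages over a sufficiently large finite field, there is a zero-error scheme with cost $1+\rho+\dots+\rho^{g-1}$ in which the law of any $T$ queries does not depend on the desired index.

Following \cite{Kadhe}, we apply it to super-messages. The user forms an ordered partition of $[K]$ into $g$ groups with fixed sizes, each at most $m$. It puts $\theta$ in a group chosen with probability proportional to the group's size. It fills this group with uniformly chosen elements of $\cS$, and distributes all remaining indices uniformly among the other groups. Since $\cS$ is uniform, the ordered partition is uniform for every value of $\theta$.

The user sends the partition to all servers and privately retrieves the sum of the messages in the group of $\theta$. It then subtracts its side information. Given the partition, the law of any $T$ queries does not depend on $\theta$, so \eqref{eq:privacyT} holds.

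\subsection{Converse}
Consider a scheme with error $\epsilon$ that satisfies \eqref{eq:privacyT}. For a value $\omega$ of $\Omega$, define
\begin{align*}
f_\omega(\U)=\binom NT^{-1}\sum_{|\cT|=T}\frac1LH(A_{\cT}\mid W_{\U},\Omega=\omega),\qquad
\psi_\omega(\U)=\frac\rho{1-\rho}-f_\omega(\U).
\end{align*}
The function $\psi_\omega$ is nondecreasing. The term indexed by $\cT$ depends on $\omega$ only through $q_{\cT}$. Hence, by \eqref{eq:privacyT}, $\E[\psi_\Omega(\U)\mid\theta=i]$ does not depend on $i$ for any fixed $\U$.

Han's inequality \cite{CT} states that the average entropy of $T$ out of $N$ random variables is at least $\rho$ times their joint entropy. Combine it with the chain rule as in Lemma~\ref{lem:step}. For $\omega=(i,s,q_{[N]})$ and $s\subseteq\U\subseteq[K]\setminus\{i\}$, we get
\begin{align*}
f_\omega(\U)\ge\rho\big(1-\eta(\omega)+f_\omega(\U\cup\{i\})\big).
\end{align*}
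With $x=1/\rho-1$, this reads
\begin{align}\label{eq:stepT}
\psi_\omega(\U\cup\{i\})-\psi_\omega(\U)\ge x\,\psi_\omega(\U)-\eta(\omega).
\end{align}

Let $F(\tau)=\E[\psi_\Omega(\U_\tau)]$ and $\delta=\psi_\Omega(\U_\tau\cup\{\theta\})-\psi_\Omega(\U_\tau\setminus\{\theta\})\ge0$. By \eqref{eq:russo} and \eqref{eq:privacyT}, $F'=K\,\E[\delta]$. Moreover, $F=\E[\psi_\Omega(\U_\tau\setminus\{\theta\})]+\tau\,\E[\delta]$. Therefore
\begin{align*}
\frac{F'}{K}\ge\E\big[\one\{\cS\subseteq\U_\tau\}\,\delta\big]
\overset{(a)}{\ge}x\tau^M\,\E\big[\psi_\Omega(\U_\tau\setminus\{\theta\})\big]-\epsilon
=x\tau^M\Big(F-\frac{\tau F'}{K}\Big)-\epsilon ,
\end{align*}
where $(a)$ follows from \eqref{eq:stepT} and the reasoning of steps $(c)$ and $(d)$ in \eqref{eq:chain}. Thus $(1+x\tau^m)F'-Kx\tau^MF\ge-K\epsilon$. Since $\gamma m=K$, this implies
\begin{align*}
\frac d{d\tau}\Big[(1+x\tau^m)^{-\gamma}F(\tau)\Big]\ge-K\epsilon .
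\end{align*}
Integrating over $[0,1]$ gives $F(0)\le\rho^\gamma F(1)+K\epsilon$. We have $F(1)=\rho/(1-\rho)$. Subadditivity gives $\E[f_\Omega(\emptyset)]\le\rho D$, so $F(0)\ge\rho/(1-\rho)-\rho D$. Hence
\begin{align*}
D\ge\frac{1-\rho^\gamma}{1-\rho}-\frac{K\epsilon}{\rho},
\end{align*}
and letting $\epsilon\to0$ completes the proof.

\end{document}
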